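\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bM}{\overline{M}}
\newcommand{\vs}{{\boldsymbol\sigma}}
\newcommand{\vl}{{\boldsymbol\lambda}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ima}{Im}

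\begin{document}
\title[Quantum cohomology of the symmetric product]{Quantum Cohomology of the Symmetric Product and Dubrovin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov--Witten classes of the orbifold $[X^n/S_n]$ are expressed, in every genus, through those of the smooth projective variety $X$. In particular its quantum cohomology ring is the Lehn--Sorger algebra of the quantum cohomology of $X$. It is deduced that Dubrovin's conjecture, in the refined form known as Gamma conjecture II, passes from $X$ to all its symmetric products, and that it holds for the Hilbert scheme of any number of points on the projective plane or on any other toric del Pezzo surface.
\end{abstract}

\maketitle

\section{Introduction}

Dubrovin \cite{Dubrovin} conjectured that the quantum cohomology of a Fano manifold is semisimple exactly when its derived category has a full exceptional collection, and that this collection determines the Stokes data of the quantum connection. Bayer \cite{Bayer} showed that the question is natural without the Fano hypothesis. Galkin, Golyshev and Iritani \cite{GGI} made the second part precise as Gamma conjecture II and proved it for Grassmannians. It is also known, among other cases, for toric Fano manifolds \cite{FangZhou} and quadrics \cite{HuKe}; see \cite{HKLS} for recent work.

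If $X$ has a full exceptional collection, so does the orbifold $[X^n/S_n]$, and so does the Hilbert scheme $X^{[n]}$ when $X$ is a surface \cite{KrugSosna}. The quantum side has been much less accessible. Graber \cite{Graber} and Wise \cite{Wise} treated two points in the plane, Cheong \cite{Cheong} the exceptional curve classes for toric surfaces, and Silversmith \cite{Silversmith} proved a mirror theorem for symmetric products of projective spaces. As far as we know, the conjecture was open for general $n$ even for $(\mathbb{P}^2)^{[n]}$.

Our starting point is Uribe's calculation \cite{Uribe} of the orbifold cup product of $[X^n/S_n]$, obtained independently by Fantechi and G\"ottsche \cite{FG}. He splits the obstruction bundle along the orbits of the monodromy group. Each orbit contributes as many copies of $TX$ as the genus of the corresponding cover of the sphere, and the result is the algebra $H^*(X)^{[n]}$ of Lehn and Sorger \cite{LS}. We apply this splitting to the whole obstruction theory of stable maps. It gives all primary Gromov--Witten classes of the symmetric product (Theorem \ref{thmclasses}), and an isomorphism of rings
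$$QH([X^n/S_n])\cong QH(X)^{[n]}$$
in which the quantum Euler class replaces the Euler class (Theorem \ref{thmring}). We then solve the quantum connection and show that Gamma conjecture II for $X$ implies it for $[X^n/S_n]$ (Theorem \ref{thmgamma}). Together with the comparison theorems of Nesterov, Okounkov--Pandharipande and Pandharipande--Tseng, this proves the conjecture for the Hilbert schemes of all toric del Pezzo surfaces (Theorem \ref{thmhilb}).

Section 2 collects the definitions, and Section 3 treats symmetric products and then Hilbert schemes. Our comparison of virtual classes follows the method of Behrend's product formula \cite{Behrend2} and of Costello \cite{Costello}, who used covers in the opposite direction, to express higher genus invariants of $X$ through genus zero invariants of its symmetric products. The passage from $X$ to $[X^n/S_n]$ is analogous to the passage from projective spaces to Grassmannians in \cite{GGI}.

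\section{Preliminaries}

\subsection{Quantum Cohomology}

Cohomology has complex coefficients, and Koszul signs are understood. Let $Y$ be a smooth projective variety or the quotient stack of one by a finite group. Its Gromov--Witten classes \cite{CR,AGV} are maps
$$\Omega^Y_{g,m}:H^*_{orb}(Y)^{\otimes m}\to H^*(\bM_{g,m})[[Q]],$$
where $Q^\beta$ records the degree. For a formal even class $\tau$ put
$$\Omega^{Y,\tau}_{g,m}(a_1,\dots,a_m)=\sum_{k\ge0}\frac1{k!}\,p_{k*}\Omega^Y_{g,m+k}(a_1,\dots,a_m,\tau,\dots,\tau),$$
where $p_k$ forgets the last $k$ points. The quantum product is given by $(a*_\tau b,c)=\Omega^{Y,\tau}_{0,3}(a,b,c)$, and the resulting Frobenius algebra is denoted $QH_\tau(Y)$.

The Euler class $e$ of a Frobenius algebra is the image of the diagonal class under multiplication. Restriction to a maximally degenerate curve shows that for a manifold $X$ the degree zero part of $\Omega^{X,\tau}_{g,m}(a_1,\dots,a_m)$ is
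\begin{equation}\label{tqft}
(a_1\cdots a_m\cdot e^g,1),
\end{equation}
computed in $QH_\tau(X)$.

\subsection{Dubrovin's Conjecture}

We follow \cite{Iritani,GGI}. Let $\mu=\frac12(\deg-\dim Y)$, where $\deg$ is the orbifold degree, and let $\EE=c_1(Y)+(1-\frac12\deg)\tau$ be the Euler field. The fundamental solution $L(\tau,z)$ is the series in $Q$ and $\tau$, with values in endomorphisms of $H^*_{orb}(Y)$, that equals the identity at $Q=\tau=0$ and satisfies
\begin{equation}\label{qde}
z\,\partial_aL=-a*_\tau L,\qquad z\,\xi Q\partial_QL=L\circ(\xi\cup)-\xi*_\tau L .
\end{equation}
Here $a$ is any even class, $\xi\in H^2(Y)$ is untwisted, and $\xi Q\partial_Q$ multiplies $Q^\beta$ by $\xi\cdot\beta$. The second equation for a single ample $\xi$ determines $L(0,z)$ recursively, because $\mathrm{ad}(\xi\cup)$ is nilpotent. The first then determines $L$ on any linear subspace of parameters.

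On a twisted sector, let $x$ run over the Chern roots of the eigenbundles of $TY$, with eigenvalues $e^{2\pi if_x}$, $0\le f_x<1$. The Gamma class is $\widehat\Gamma=\prod_x\Gamma(1-f_x+x)$. For $V\in D^b(Y)$, the component of $\widetilde\ch(V)$ on the sector of $\sigma$ is $\sum_\zeta\zeta\ch(V_\zeta)$, where $V_\zeta$ is the $\zeta$-eigenspace of $\sigma$. Put
\begin{gather*}
\Psi(V)=(2\pi)^{-\dim Y/2}\,\widehat\Gamma\cup(2\pi i)^{\deg_0/2}I^*\widetilde\ch(V),\\
\ZZ(V)(\tau,z)=L(\tau,z)z^{-\mu}z^{c_1}\Psi(V),
\end{gather*}
where $\deg_0$ is the unshifted degree and $I$ exchanges the sectors of $\sigma$ and $\sigma^{-1}$. The $\ZZ(V)$ are flat sections of the quantum connection.

Now set $Q=1$. Suppose that $*_\tau$ converges near the large radius limit on a linear subspace containing an ample class. By a \emph{parameter} we mean a point of that domain or of an analytic continuation of it. If $QH_\tau(Y)$ is semisimple, let $\psi_1,\dots,\psi_r$ be its primitive idempotents rescaled so that $(\psi_j,\psi_j)=1$, and write $\EE*_\tau\psi_j=u_j\psi_j$. The $u_j$ need not be distinct. A phase $\alpha\in\mathbb{R}$ is admissible if $e^{i\alpha}$ is parallel to no nonzero $u_j-u_k$.

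\begin{definition}\label{defgamma}
Gamma conjecture II holds for $Y$ at the parameter $\tau$ if $QH_\tau(Y)$ is semisimple and there exist an admissible phase $\alpha$, a choice of signs and order of the $\psi_j$ with
$$\Ima(e^{-i\alpha}u_1)\ge\dots\ge\Ima(e^{-i\alpha}u_r),$$
and a full exceptional collection $V_1,\dots,V_r$ in $D^b(Y)$, such that
$$e^{u_j/z}\ZZ(V_j)(\tau,z)\longrightarrow\psi_j$$
as $z\to0$ in a sector $|\arg z-\alpha|<\frac\pi2+\epsilon$ with $\epsilon>0$.
\end{definition}

In that case the Stokes matrix is $(\chi(V_j,V_k))$ and the central connection matrix is given by the classes $\Psi(V_j)$, as Dubrovin's conjecture requires \cite[\S4]{GGI}.

\subsection{The Lehn--Sorger Algebra}

For permutations of $[n]=\{1,\dots,n\}$, let $O(\sigma)$ and $O(\sigma,\rho)$ be the sets of orbits of the groups they generate. For a commutative Frobenius algebra $A$ let
$$A\{S_n\}=\bigoplus_{\sigma\in S_n}A^{\otimes O(\sigma)}\cdot\sigma .$$
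The summands of $\sigma$ and $\sigma^{-1}$ are paired in the obvious way. If $\sigma_1\sigma_2\sigma_3=1$ and $B\in O(\sigma_1,\sigma_2)$, let $k_j(B)$ be the number of cycles of $\sigma_j$ in $B$, and define the graph defect $g(B)$ by
\begin{equation}\label{defect}
2g(B)-2=|B|-k_1(B)-k_2(B)-k_3(B).
\end{equation}
The product of \cite{LS} is compatible with the $S_n$-grading, and on elements $a_j=\bigotimes_oa_{j,o}\cdot\sigma_j$ it is determined by
\begin{equation}\label{threepoint}
(a_1a_2,a_3)=\prod_{B\in O(\sigma_1,\sigma_2)}\Big(e^{g(B)}\prod_{j=1}^3\prod_{o\subset B}a_{j,o},\,1\Big).
\end{equation}

\begin{definition}
$A^{[n]}$ is the algebra of $S_n$-invariants of $A\{S_n\}$, with the pairing divided by $n!$.
\end{definition}

For $a\in A$ let $\hat a=\sum_x1\otimes\dots\otimes a\otimes\dots\otimes1$, in the summand of the identity. By \eqref{threepoint}, multiplication by $\hat a$ acts on $A^{\otimes O(\sigma)}\cdot\sigma$ as
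\begin{equation}\label{hat}
\sum_{o\in O(\sigma)}|o|\,(a\cdot)_o ,
\end{equation}
where $(a\cdot)_o$ is multiplication by $a$ in the factor $o$.

\section{Quantum Cohomology of the Symmetric Product}

From now on $X$ is a smooth projective variety of dimension $d\geq1$ and $Y=[X^n/S_n]$. The fixed locus of $\sigma$ is $X^{O(\sigma)}$, with age $\frac d2(n-|O(\sigma)|)$. Hence $H^*_{orb}(Y)=H^*(X)^{[n]}$ as a vector space with a pairing. We write $a_\sigma$ for the components of a class $a$.

\medskip
{\bf Notation}: Fix $g\ge0$ and $m\ge1$ with $2g-2+m>0$, and $\vs=(\sigma_1,\dots,\sigma_m)\in S_n^m$. A \emph{pointed cover} is an admissible $S_n$-cover $P\to C$ of a prestable $m$-pointed curve of genus $g$, with a point of $P$ over the $j$-th marking at which the monodromy is $\sigma_j$ \cite{ACV,JKK}. Pointed covers form a smooth stack $\fH_\vs$ of dimension $3g-3+m$, \'etale over the stack of twisted curves, in which the smooth covers are dense. Those with $C$ stable form a proper Deligne--Mumford stack $\bH_\vs$. We have the stabilization $\fH_\vs\to\bH_\vs$ and the map $\delta:\bH_\vs\to\bM_{g,m}$ that remembers $C$.

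The curve $D=(P\times[n])/S_n$ is a cover of $C$ of degree $n$, and its points over the markings are indexed by $\bigsqcup_jO(\sigma_j)$. The log canonical bundle of $D$ is pulled back from that of $C$. Therefore
\begin{equation}\label{unstable}
\text{a component of $D$ is unstable if and only if its image in $C$ is.}
\end{equation}
The genera of the connected components of $D$, and the distribution of markings among them, are locally constant. We work on a part of $\fH_\vs$ where they are constant, and drop $\vs$ from the notation. Let $\bM$ and $\fM$ be the stacks of stable and of prestable curves of this type; each is a product over the connected components. By \eqref{unstable} there is a map $\phi:\bH\to\bM$ that remembers $D$. Finally, $\Omega^{X,\tau}\in H^*(\bM)$ denotes the exterior product of the classes of $X$ over the connected components.

\subsection{The obstruction theory}

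An equivariant map $F:P\to X^n$ is the same as a map $f:D\to X$, and we take its degree to be $\beta=f_*[D]$. It is stable when over each unstable component of $C$ there is a component of $D$ on which $f$ is not constant. Let $M$ be the stack of stable $F$ of degree $\beta$, and let $N\to\fM$ be the stack of stable maps to $X$ of total degree $\beta$. The stack of twisted stable maps to $Y$ is covered by $\bigsqcup_\vs M$, with degree $w(\vs)^{-1}$, where
$$w(\vs)=\prod_j\frac{\mathrm{ord}(\sigma_j)}{n!}.$$

Call a map $c:D\to D'$, with $D'\in\fM$, a \emph{contraction} if it respects the markings and $Rc_*\OO_D=\OO_{D'}$. Such a map collapses trees of rational curves and is an isomorphism elsewhere, so $D$ and $D'$ have the same stabilization. It is an isomorphism near every nonspecial point of a component that it does not collapse. Hence an unstable component is either collapsed or mapped onto an unstable component.

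Let $\fK$ be the stack of pointed covers with a contraction $c$ such that over each unstable component of $C$ some component of $D$ is not collapsed. Put $\fP=\bH\times_{\bM}\fM$. Stabilizing the cover and remembering $D'$ gives a map $l:\fK\to\fP$.

\begin{lemma}\label{lemmaK}
The map $\fK\to\fH$ is \'etale. The stacks $\fK$ and $\fP$ have pure dimension $3g-3+m$, and $l$ is proper, of Deligne--Mumford type and birational.
\end{lemma}

\begin{proof}
Let $\mathcal{D}\to\fM$ be the universal curve. A map $D\to D'$ is an equivariant map $P\to(D')^n$, and the last condition in the definition of $\fK$ is the stability of that map. By \cite{AV}, the stack of such stable maps to the fibres of $\mathcal{D}^n$, with $D\to D'$ of degree one and respecting the markings, is proper and of Deligne--Mumford type over $\fM$. The condition $Rc_*\OO_D=\OO_{D'}$ defines $\fK$ as an open substack of it.

Since $R^1c_*\OO_D=0$, every infinitesimal deformation $\widetilde D$ of $D$ induces a unique compatible deformation of $D'$, with structure sheaf $c_*\OO_{\widetilde D}$. Thus $\fK\to\fH$ is \'etale, and smooth covers are dense in $\fK$.

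A point of the closure of $\fK$ is therefore the special fibre of a family over a discrete valuation ring with smooth generic fibre. In that family $c$ is a proper birational map of normal surfaces with singularities of type $A$, so $Rc_*\OO=\OO$. Hence $\fK$ is also closed. It follows that $\fK\to\fM$ is proper and of Deligne--Mumford type, and then so is $l$.

The stabilization $\fM\to\bM$ is flat \cite{Behrend1}, so $\fP$ is flat over $\bH$, and the points of $\fP$ over smooth covers are dense. At such a point $D'$ is a smooth curve with rational trees attached. It is the special fibre of an iterated blow-up of a constant family. So the locus where $D'$ is smooth is dense in $\fP$. Over this locus $C$ is stable and $c$ is an isomorphism, so $l$ is an isomorphism there.
\end{proof}

\begin{lemma}\label{lemmacartesian}
There is an isomorphism $M\cong\fK\times_\fM N$ under which the obstruction theory of $M\to\fK$ is the pull-back of that of $N\to\fM$.
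\end{lemma}

\begin{proof}
Given a point of $M$, let $D\xrightarrow{c}D'\xrightarrow{f'}X$ be the stabilization of $f$. Then $c$ is a contraction, and it collapses no component on which $f$ is nonconstant. This gives a point of $\fK\times_\fM N$.

Conversely, take a point of $\fK\times_\fM N$ and put $f=f'c$. Over an unstable component of $C$ there is a component of $D$ that is not collapsed. By \eqref{unstable} it is unstable, hence so is its image in $D'$, and $f'$ is nonconstant on that image. Thus $F$ is stable, and $f'$ is the stabilization of $f$. Both constructions work in families and are mutually inverse.

As $\fK$ is \'etale over the stack of twisted curves, the obstruction theory of $M\to\fK$ is dual to $R\Gamma(P,F^*TX^n)^{S_n}$. The bundle $F^*TX^n$ is the direct image, under $P\times[n]\to P$, of the pull-back of $f^*TX$. Taking invariants and using $Rc_*\OO=\OO$, we get
\begin{equation}\label{splitting}
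R\Gamma(P,F^*TX^n)^{S_n}=R\Gamma(D,f^*TX)=R\Gamma(D',f'^*TX),
\end{equation}
and likewise in families. The maps to the cotangent complexes are obtained by adjunction from the differentials of the universal maps. They correspond under \eqref{splitting} because the components of $F$ are pulled back from $f=f'c$.
\end{proof}

For constant maps from a three-pointed sphere, the first cohomology in \eqref{splitting} is $\bigoplus_BTX^{\oplus g(B)}$. This is the splitting found in \cite{Uribe}.

\begin{proposition}\label{propvirtual}
The map $h:M\to\bH\times_{\bM}N$ satisfies $h_*[M]^\vir=\phi^![N]^\vir$.
\end{proposition}

\begin{proof}
Put $N'=\bH\times_{\bM}N=\fP\times_\fM N$, with the obstruction theory over $\fP$ pulled back from $N$. The map $\phi$ is a local complete intersection morphism and $\fM\to\bM$ is flat, so $[N']^\vir=\phi^![N]^\vir$ by \cite[\S7]{BF}.

By Lemma \ref{lemmacartesian}, $h$ is the base change of $l$, compatibly with the obstruction theories. Costello's push-forward theorem \cite{Costello}, in the corrected form of \cite{HW}, says that such a base change sends virtual class to virtual class when the map of base stacks is a proper map of Deligne--Mumford type and of degree one between stacks of the same pure dimension. Lemma \ref{lemmaK} gives these hypotheses.
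\end{proof}

\begin{theorem}\label{thmclasses}
For every smooth projective $X$, every even class $\tau\in H^*(X)$ and all $a_1,\dots,a_m\in H^*_{orb}(Y)$,
$$\Omega^{Y,\hat\tau}_{g,m}(a_1,\dots,a_m)=\sum_{\vs\in S_n^m}w(\vs)\,\delta_*\phi^*\,\Omega^{X,\tau}(a_{1,\sigma_1}\otimes\dots\otimes a_{m,\sigma_m}).$$
\end{theorem}

\begin{proof}
The evaluation map $M\to X^{O(\sigma_j)}$ is the product of the evaluation maps of $N$ at the points indexed by $O(\sigma_j)$. So for $\tau=0$ the formula follows from Proposition \ref{propvirtual}.

Apply this case with $k$ further insertions of $\hat\tau$. Let $\bH^+$ be the space of covers with $k$ further markings of trivial monodromy. Each new marking multiplies $w$ by $1/n!$. The $n$ terms of $\hat\tau$ contribute equally, since they are permuted by changing the chosen point of $P$. We may thus replace each $\hat\tau$ by $n\,\tau\otimes1\otimes\dots\otimes1$.

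By the unit axiom, the points of $D$ that carry these units may be forgotten. Our class is then pulled back from the space $\bM^+$ of curves of the given type with $k$ more points, distributed in all ways among the connected components. The map $\bH^+\to\bH\times_{\bM}\bM^+$ is proper. Its target is flat over $\bH$, and the smooth curves with new points in distinct unramified fibres are dense in it. Over that locus the map has degree $((n-1)!)^k$. The numerical factors multiply to
$$\big(n\cdot(n-1)!/n!\big)^k=1.$$
Flat base change along $\bM^+\to\bM$ now turns the sum over $k$, weighted by $1/k!$, into $\phi^*\Omega^{X,\tau}$.
\end{proof}

\subsection{The quantum product}

\begin{theorem}\label{thmring}
$QH_{\hat\tau}(Y)=QH_\tau(X)^{[n]}$ as Frobenius algebras.
\end{theorem}

\begin{proof}
Take $g=0$ and $m=3$. The spaces $\bH_\vs$ are finite. With the weights $w(\vs)$ they count each triple with $\sigma_1\sigma_2\sigma_3=1$ with weight $1/n!$, since the stack of unpointed covers is the quotient of the set of such triples by conjugation. The connected components of $D$ are indexed by the orbits $B\in O(\sigma_1,\sigma_2)$, and they have genus $g(B)$ by the Riemann--Hurwitz formula \eqref{defect}. Only the degree zero part of $\Omega^{X,\tau}$ survives $\phi^*$. By \eqref{tqft} it is the right side of \eqref{threepoint} for $A=QH_\tau(X)$.
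\end{proof}

Suppose that $A$ is semisimple, with normalized idempotents $\psi_1,\dots,\psi_r$, and write $\psi_j^2=s_j\psi_j$. Then $(\psi_j,1)=s_j^{-1}$ and $e\psi_j=s_j^2\psi_j$.

A \emph{colouring} is a map $\kappa:[n]\to[r]$. Its stabilizer is $S_\kappa=\prod_jS_{\kappa^{-1}(j)}$. For $\sigma\in S_\kappa$ put
$$\psi_{\sigma,\kappa}=\bigotimes_{o\in O(\sigma)}\psi_{\kappa(o)}\cdot\sigma.$$
These elements form a basis of $A\{S_n\}$. Let $\vl=(\lambda^1,\dots,\lambda^r)$ be a tuple of partitions of total size $n$. A colouring has type $\vl$ if $|\kappa^{-1}(j)|=|\lambda^j|$ for all $j$. In that case $\vl$ defines an irreducible representation $R_\vl$ of $S_\kappa$, with character $\chi_\vl$.

\begin{lemma}\label{lemmaidem}
If $A$ is semisimple then so is $A^{[n]}$, and its normalized idempotents are
$$\psi_\vl=\sum_{\kappa\text{ of type }\vl}\ \sum_{\sigma\in S_\kappa}\chi_\vl(\sigma)\,\psi_{\sigma,\kappa}.$$
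If $a\psi_j=u_j\psi_j$ for all $j$, then $\hat a\psi_\vl=u_\vl\psi_\vl$ with $u_\vl=\sum_j|\lambda^j|u_j$.
\end{lemma}

\begin{proof}
On three basis elements, \eqref{threepoint} vanishes unless the three colourings are equal. If they are, an orbit $B$ of colour $j$ contributes $s_j$ to the power $2g(B)-2+k_1(B)+k_2(B)+k_3(B)=|B|$. Hence
$$\psi_{\sigma,\kappa}\psi_{\rho,\kappa'}=\delta_{\kappa\kappa'}\Big(\prod_{x\in[n]}s_{\kappa(x)}\Big)\psi_{\sigma\rho,\kappa}.$$
So $A\{S_n\}$ is the direct sum of the group algebras of the $S_\kappa$. Its invariant part is the direct sum of their centres, one for each orbit of colourings, and the $\psi_\vl$ are multiples of the primitive idempotents. There are $n!/|S_\kappa|$ colourings of type $\vl$, and $\sum_\sigma\chi_\vl(\sigma)\chi_\vl(\sigma^{-1})=|S_\kappa|$. Therefore $(\psi_\vl,\psi_\vl)=1$. The last claim is \eqref{hat}.
\end{proof}

\begin{corollary}\label{corss}
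$QH_{\hat\tau}(Y)$ is semisimple if and only if $QH_\tau(X)$ is. In particular, generic semisimplicity of quantum cohomology passes from $X$ to $Y$.
\end{corollary}

\begin{proof}
One direction is the lemma. For the other, if $a\neq0$ is nilpotent then so is $\hat a\ne0$.
\end{proof}

\subsection{The Gamma class}

The Euler field of $Y$ at $\hat\tau$ is $\widehat{\EE}$, where $\EE$ is the Euler field of $X$ at $\tau$. On the sector of $\sigma$ the grading operator is $\sum_o\mu_o$, and $c_1(Y)$ restricts to $\sum_o|o|\,c_1(X)_o$.

\begin{lemma}\label{lemmaL}
$L^Y(\hat\tau,z)$ acts on the sector of $\sigma$ as $\bigotimes_{o\in O(\sigma)}L^X(\tau,z/|o|)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmring} and \eqref{hat}, this operator satisfies \eqref{qde} for the classes $\hat a$ and $\hat\xi$. It is the identity at $Q=\tau=0$, and $\hat\xi$ is ample when $\xi$ is.
\end{proof}

Given $V_1,\dots,V_r\in D^b(X)$, put $V_\kappa=V_{\kappa(1)}\boxtimes\dots\boxtimes V_{\kappa(n)}$. For a colouring $\kappa$ of type $\vl$ define
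$$V_\vl=\mathrm{Ind}_{S_\kappa}^{S_n}(V_\kappa\otimes R_\vl)\in D^b(Y).$$

\begin{proposition}\label{propZ}
For every $X$ and all $V_1,\dots,V_r$,
$$\ZZ^Y(V_\vl)(\hat\tau,z)=\sum_{\kappa\text{ of type }\vl}\ \sum_{\sigma\in S_\kappa}\chi_\vl(\sigma)\bigotimes_{o\in O(\sigma)}\ZZ^X(V_{\kappa(o)})\Big(\tau,\frac z{|o|}\Big)\cdot\sigma .$$
\end{proposition}

\begin{proof}
The trace of a $k$-cycle on the restriction of $V^{\boxtimes k}$ to the diagonal is the $k$-th Adams operation of $V$ \cite{Atiyah}, with Chern character $k^{\deg/2}\ch(V)$. The formula for an induced character therefore gives
$$I^*\widetilde\ch(V_\vl)=\sum_\kappa\sum_{\sigma\in S_\kappa}\chi_\vl(\sigma)\bigotimes_o|o|^{\deg/2}\ch(V_{\kappa(o)})\cdot\sigma.$$
All the remaining factors of $\ZZ^Y$ split over the cycles of $\sigma$, so consider one cycle, of length $k$.

Its contribution to $TY$ is $TX\otimes\C^k$, with each $k$-th root of unity occurring once as an eigenvalue on $\C^k$. For a Chern root $x$ of $TX$, Gauss's multiplication formula gives
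$$\prod_{j=0}^{k-1}\Gamma\Big(1-\frac jk+x\Big)=(2\pi)^{(k-1)/2}k^{-1/2-kx}\,\Gamma(1+kx).$$
The cycle thus contributes $(2\pi)^{d(k-1)/2}k^{\mu}(k^{-c_1}\widehat\Gamma_X)$ to the Gamma class, where $\mu$ and $c_1$ are those of $X$. It contributes $(2\pi)^{-dk/2}$ to the constant in $\Psi^Y$. Since $k^{\deg/2}$ is a ring automorphism, its total contribution to $\Psi^Y$ is $k^\mu k^{-c_1}\Psi^X(V)$.

From $k^\mu c_1k^{-\mu}=kc_1$ we obtain
$$z^{-\mu}z^{kc_1}k^\mu k^{-c_1}=(z/k)^{-\mu}(z/k)^{c_1}.$$
Lemma \ref{lemmaL} finishes the proof.
\end{proof}

\begin{theorem}\label{thmgamma}
If Gamma conjecture II holds for $X$ at $\tau$, with collection $V_1,\dots,V_r$, then for every $n$ it holds for $[X^n/S_n]$ at $\hat\tau$, with collection $\{V_\vl\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmring}, the quantum product of $Y$ converges and continues analytically along the parameters $\hat\tau$ wherever that of $X$ does. By Lemma \ref{lemmaidem} it is semisimple, with normalized idempotents $\psi_\vl$ and eigenvalues $u_\vl$. Move $\alpha$ slightly and shrink $\epsilon$, so that $\alpha$ becomes admissible for $Y$. This preserves the conditions on $X$.

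The points $z/|o|$ lie in the same sector as $z$, and $\sum_o|o|u_{\kappa(o)}=u_\vl$. Proposition \ref{propZ} therefore gives
$$e^{u_\vl/z}\ZZ^Y(V_\vl)(\hat\tau,z)\longrightarrow\psi_\vl .$$

It remains to check that the $V_\vl$ form a full exceptional collection in the required order; compare \cite{KrugSosna}. Order them by decreasing $\Ima(e^{-i\alpha}u_\vl)$, and break ties by increasing $\sum_jj|\lambda^j|$. By the K\"unneth formula, $\mathrm{Hom}^*(V_\kappa,V_{\kappa'})=0$ unless $\kappa(x)\le\kappa'(x)$ for all $x$. If these inequalities hold and $\kappa\ne\kappa'$, then every tuple of the type of $\kappa$ precedes every tuple of the type of $\kappa'$. For two tuples with the same sizes, Frobenius reciprocity gives
$$\mathrm{Hom}^*(V_\vl,V_{\vl'})=\mathrm{Hom}_{S_\kappa}(R_\vl,R_{\vl'}).$$
So the collection is exceptional.

The $V_\kappa$ generate $D^b(X^n)$, and the object induced from $V_\kappa$ is a direct sum of objects $V_\vl$. Every object of $D^b(Y)$ is a direct summand of an induced one. The subcategory generated by an exceptional collection is closed under direct summands, so the collection is full.
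\end{proof}

In particular the conjecture holds for all symmetric products of Grassmannians, quadrics and toric Fano manifolds.

\subsection{Hilbert Schemes}

Let $S$ be a toric del Pezzo surface, $n\geq2$ and $Y=[S^n/S_n]$. Put $\eta=c_1(\OO^{[n]})\in H^2(S^{[n]})$, and let $\theta\in H^2_{orb}(Y)$ be the sum of the units of the sectors of the transpositions. Let $W_\sigma\subset S^{[n]}\times S^{O(\sigma)}$ be the reduced fibre product over the symmetric product. The Nakajima--Grojnowski isomorphism
$$\mathsf{C}:H^*_{orb}(Y)\to H^*(S^{[n]}),\qquad\mathsf{C}(a)=\frac1{n!}\sum_\sigma(-i)^{\mathrm{age}(\sigma)}W_{\sigma*}a_\sigma,$$
is a graded isometry with $\mathsf{C}(\theta)=i\eta$. For $\xi\in H^2(S)$ we write $\hat\xi$ also for $\mathsf{C}(\hat\xi)$. Then $c_1(S^{[n]})=\widehat{c_1(S)}$.

The small parameters of $S^{[n]}$ are $\hat\tau+(\log q)\eta$ with $\tau\in H^2(S)$. We compare them with the parameters $\hat\tau+u\theta$ of $Y$ by
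\begin{equation}\label{change}
\log q=\pi i+iu .
\end{equation}
On both sides $Q^\beta$ records the class in $H_2(S)$. As $-K_S$ is ample, only finitely many $\beta$ occur in the small quantum products.

Two known comparison theorems will be used. The first is due to Nesterov; see \cite{Cheong} for $\beta=0$, and \cite{Nesterov2} for the exceptional classes on arbitrary surfaces.

\begin{theorem}[{\cite{Nesterov1}}]\label{thmN}
For a toric del Pezzo surface, the three-point genus zero series of $S^{[n]}$ in each class $\beta$ are rational functions of $q$ with no pole at $q=-1$. Under $\mathsf{C}$ and \eqref{change} they equal those of $Y$.
\end{theorem}

The second concerns the torus equivariant theory of $\C^2$, with the equivariant version of $\ZZ$ \cite{CIJ}. Let $\Phi:D^b(S^{[n]})\to D^b(Y)$ be the equivalence of Bridgeland--King--Reid and Haiman \cite{BKR,Haiman}. We normalize it by twisting with a power of $\det\OO^{[n]}$ and a power of the sign character, so that the next statement holds in our conventions. The exponents do not depend on $n$, and their values will play no role.

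\begin{theorem}[{\cite{BG,OP,PT}}]\label{thmOP}
Under $\mathsf{C}$ and \eqref{change}, quantum multiplication by $i\eta$ on $\Hilb^n(\C^2)$ corresponds to quantum multiplication by $\theta$ on $[\C^{2n}/S_n]$. For every equivariant $K$-class $V$ on $\Hilb^n(\C^2)$, the continuation of $\ZZ(V)$ along $\log q\in\pi i+(-\infty,0]$ is $\mathsf{C}\ZZ(\Phi V)$.
\end{theorem}

This is the connection formula of Okounkov and Pandharipande, in the form given by Pandharipande and Tseng. For $S^{[n]}$ we continue along the same path, moved slightly if necessary to avoid the finitely many poles in Theorem \ref{thmN}.

\begin{proposition}\label{propcont}
For every $V\in D^b(S^{[n]})$ and $\tau\in H^2(S)$, the continuation of $\ZZ(V)$ to the parameter $\hat\tau+\pi i\eta$ is $\mathsf{C}\ZZ^Y(\Phi V)(\hat\tau,z)$.
\end{proposition}

\begin{proof}
First take $\tau=0$ and keep only $\beta=0$; call the resulting sections $\ZZ_0$. We work equivariantly for the torus $T$ of $S$.

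A $T$-fixed stable map with $\beta=0$ lies over a cycle $\sum_pn_pp$ supported at the fixed points of $S$. Over a neighbourhood of this cycle, $S^{[n]}$ agrees with $\prod_p\Hilb^{n_p}(T_pS)$ and $Y$ agrees with $\prod_p[(T_pS)^{n_p}/S_{n_p}]$. Localization thus writes both cohomology groups as direct sums, over the tuples $(n_p)$, of tensor products of the local groups. By the product formula, $\eta*$ and $\theta*$ act on each summand as the sums of the local operators, as in \cite{Cheong}. Hence the fundamental solutions are the tensor products of the local ones.

The map $\mathsf{C}$, the Gamma classes and the Chern characters are local over the symmetric product and multiplicative for disjoint supports. The same is true of $\Phi$, including the two twists. Theorem \ref{thmOP} therefore shows that $\ZZ_0(V)$ continues to $\mathsf{C}\ZZ_0^Y(\Phi V)$ when $V$ is the skyscraper sheaf of a fixed point. These sheaves span the localized equivariant $K$-group, so the identity holds for all equivariant $V$.

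Both spaces are compact, so both sides are holomorphic in the equivariant parameters near zero, and we may set these to zero. Every $K$-class on $S^{[n]}$ lifts to an equivariant one, by the Bia{\l}ynicki-Birula decomposition. So the identity holds non-equivariantly for all $V$.

Now restore $\beta$, and choose an ample $\xi$ on $S$. For $\beta=0$, quantum multiplication by a class from $H^2(S)$ is the cup product, and it commutes with the fundamental solution. By \eqref{qde} and the divisor equation we then have, on either side,
$$\ZZ(V)=L'(Q)\big|_{Q^\beta=e^{\tau\cdot\beta}}\ e^{-\hat\tau/z}\ZZ_0(V).$$
Here $L'=\sum_\beta Q^\beta L'_\beta$ is determined by $L'_0=\mathrm{id}$ and
$$z\,(\xi\cdot\beta)L'_\beta=L'_\beta\circ(\hat\xi\cup)-\sum_{\gamma}(\hat\xi*)_\gamma L'_{\beta-\gamma},$$
where $(\hat\xi*)_\gamma$ is the coefficient of $Q^\gamma$. The sum has a bounded number of terms and $\xi\cdot\beta\to\infty$. So $L'$ converges for all $Q$, locally uniformly in $q$ away from the poles. It depends only on the operators $(\hat\xi*)_\gamma$, and these agree on the two sides by Theorem \ref{thmN}. Setting $u=0$ gives the proposition.
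\end{proof}

Gamma conjecture II is known for $S$ at a suitable $\tau\in H^2(S)$: by \cite{GGI} for the plane, and by \cite{FangZhou} for every toric Fano manifold. Let $V_1,\dots,V_r$ be the corresponding collection.

\begin{theorem}\label{thmhilb}
Let $S$ be a toric del Pezzo surface, let $\tau$ be as above and let $n\ge2$.
\begin{enumerate}
\item At the parameter $\hat\tau+\pi i\eta$, that is, at $q=-1$, the quantum cohomology ring of $S^{[n]}$ is $QH_\tau(S)^{[n]}$.
\item The small quantum cohomology of $S^{[n]}$ is generically semisimple.
\item Gamma conjecture II holds for $S^{[n]}$ at $\hat\tau+\pi i\eta$, with the full exceptional collection $\{\Phi^{-1}V_\vl\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorems \ref{thmN} and \ref{thmring}. The discriminant of the small quantum product is a polynomial in $Q$ whose coefficients are rational in $q$. By (1) and Corollary \ref{corss} it is nonzero at one point, which proves (2).

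At $q=-1$ the isometry $\mathsf{C}$ matches the products and the Euler fields, hence also the normalized idempotents and the eigenvalues. By Proposition \ref{propcont} it sends $\ZZ^Y(V_\vl)$ to $\ZZ(\Phi^{-1}V_\vl)$. Since $\Phi$ is an equivalence, (3) follows from Theorem \ref{thmgamma}.
\end{proof}

\begin{remark}
For $S=\mathbb{P}^2$ and $\tau=0$, let $\omega=e^{2\pi i/3}$. At $q=-1$ the eigenvalues of quantum multiplication by $c_1$ on $(\mathbb{P}^2)^{[n]}$ are the numbers $3(n_0+n_1\omega+n_2\omega^2)$ with $n_0+n_1+n_2=n$. Each triple contributes $p(n_0)p(n_1)p(n_2)$ to the multiplicity, where $p$ is the partition function.
\end{remark}

\begin{remark}
Theorems \ref{thmclasses}, \ref{thmring} and \ref{thmgamma} put no restriction on the dimension or the geometry of $X$. The restriction to toric del Pezzo surfaces in Theorem \ref{thmhilb} comes from the comparison between the Hilbert scheme and the orbifold.
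\end{remark}

\begin{thebibliography}{99}

\bibitem{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Atiyah} M. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. 17 (1966).

\bibitem{Bayer} A. Bayer, \emph{Semisimple quantum cohomology and blow-ups}, Int. Math. Res. Not. (2004).

\bibitem{Behrend1} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem{Behrend2} K. Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

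\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{BG} J. Bryan and T. Graber, \emph{The crepant resolution conjecture}, Proc. Sympos. Pure Math. 80 (2009).

\bibitem{CR} W. Chen and Y. Ruan, \emph{Orbifold Gromov--Witten theory}, Contemp. Math. 310 (2002).

\bibitem{Cheong} W. K. Cheong, \emph{Strengthening the cohomological crepant resolution conjecture for Hilbert--Chow morphisms}, Math. Ann. 356 (2013).

\bibitem{CIJ} T. Coates, H. Iritani and Y. Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. 329 (2018).

\bibitem{Costello} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem{Dubrovin} B. Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proc. ICM, Berlin, 1998.

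\bibitem{FangZhou} B. Fang and P. Zhou, \emph{Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry}, preprint, 2019.

\bibitem{FG} B. Fantechi and L. G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. 117 (2003).

\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).

\bibitem{Graber} T. Graber, \emph{Enumerative geometry of hyperelliptic plane curves}, J. Algebraic Geom. 10 (2001).

\bibitem{Haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem{HW} L. Herr and J. Wise, \emph{Costello's pushforward formula: errata and generalization}, Manuscripta Math. 171 (2023).

\bibitem{HKLS} J. Hu, H.-Z. Ke, C. Li and Z. Su, \emph{Gamma conjecture II via global Gamma-I}, arXiv:2606.07418.

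\bibitem{HuKe} X. Hu and H.-Z. Ke, \emph{Gamma conjecture II for quadrics}, Adv. Math. (2023).

\bibitem{Iritani} H. Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

\bibitem{JKK} T. Jarvis, R. Kaufmann and T. Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos. Math. 141 (2005).

\bibitem{KrugSosna} A. Krug and P. Sosna, \emph{On the derived category of the Hilbert scheme of points on an Enriques surface}, Selecta Math. 21 (2015).

\bibitem{LS} M. Lehn and C. Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003).

\bibitem{Nesterov1} D. Nesterov, \emph{Gromov--Witten/Hurwitz wall-crossing}, arXiv:2208.00889.

\bibitem{Nesterov2} D. Nesterov, \emph{On the Hilbert--Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{The quantum differential equation of the Hilbert scheme of points in the plane}, Transform. Groups 15 (2010).

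\bibitem{PT} R. Pandharipande and H.-H. Tseng, \emph{The Hilb/Sym correspondence for $\C^2$: descendents and Fourier--Mukai}, Math. Ann. 375 (2019).

\bibitem{Silversmith} R. Silversmith, \emph{Gromov--Witten invariants of $\mathrm{Sym}^d\mathbb{P}^r$}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Uribe} B. Uribe, \emph{Orbifold cohomology of the symmetric product}, Comm. Anal. Geom. 13 (2005).

\bibitem{Wise} J. Wise, \emph{The genus zero Gromov--Witten invariants of the symmetric square of the plane}, Comm. Anal. Geom. 19 (2011).

\end{thebibliography}

\end{document}
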